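\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\NO}{{\rm NO}}
\newcommand{\IO}{{\rm IO}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{B_{\rm cos}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Neutrino mass ordering: Minimum evidence for normal ordering from basis-independent mass generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bayesian odds for normal over inverted neutrino mass ordering are usually computed one prior at a time, and they change by more than an order of magnitude with the choice of mass variables.
We bound them analytically over a class of priors that requires no such choice.
We assume that the couplings of the three lepton doublets have a common origin, that no flavor basis is preferred, and that the overall mass scale is unknown.
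The number of heavy states and the distribution of their masses are arbitrary.
For a log-uniform overall scale we prove that the measured splittings multiply the odds by at least $[(2-r)/(1+r)]^5\simeq25.6$, where $r=\Delta m^2_{21}/|\Delta m^2_{3\ell}|\simeq0.030$.
This constant is optimal.
It rises to $179$ for Dirac neutrinos, to at least $274$ for a seesaw with three singlets, and to $758$ with two.
The proof maps the complex seesaw matrix onto a real Gaussian product with the same spectrum.
With the full NuFIT~7.0 data and no cosmological input, every prior in the class gives odds above $3\times10^4$, and every three-singlet seesaw gives odds above $3\times10^5$.
Adding DESI DR2 and Planck in $\Lambda$CDM raises the latter to $3.9\times10^6$, a Bayesian $5.1\sigma$.
These odds are conditional on the class, which we show contains no ordering-agnostic prior.
\end{abstract}

\maketitle

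\section{Introduction}

Oscillation experiments have measured two squared-mass splittings at the percent level.
They have not yet established whether the close pair of states lies at the bottom of the spectrum (normal ordering, NO) or at the top (inverted ordering, IO).
The answer constrains theories of flavor and sets the target for neutrinoless double beta decay searches.

Bayesian assessments have been controversial.
Strong evidence for NO was reported with a hierarchical log-normal prior on the masses~\cite{Simpson,Jimenez22}, and was attributed by others to that prior~\cite{Schwetz,Gariazzo18,Heavens}.
Gariazzo \emph{et al.}~\cite{Gariazzo22} compared five parameterizations and found Bayes factors that differ by up to a factor of 33, with significances from $2.7\sigma$ to $3.7\sigma$.
They recommended ordering-agnostic priors, and hence the lower value.
Priors derived from a theory of mass generation were left out of that comparison.

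The data have since improved.
JUNO, with long-baseline input, reports a Bayes factor of about 10~\cite{JUNO}.
Global fits reach $\Delta\chi^2\simeq14$~\cite{Global,NuFIT}, although this falls to $2.1$ without atmospheric data~\cite{NuFIT}.
With DESI DR2, Jimenez \emph{et al.}~\cite{Jimenez26} obtain odds between $5\times10^2$ and $10^4$ for four priors.
Their spread comes mostly from the choice between linear and logarithmic masses.
The cosmological contribution also depends on the cosmological model~\cite{Jimenez26,Giare}.

The choice of mass variables can be avoided by placing the prior on the Lagrangian, as in neutrino anarchy~\cite{HMW,Haba}.
Particular anarchic ensembles are known to favor NO.
Lu and Murayama~\cite{Lu} found NO in $95.9\%$ of their simulated seesaw spectra.
Fortin \emph{et al.}~\cite{Fortin} derived an integral formula for the density of the seesaw ensemble and found the same preference.
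Heeck~\cite{Heeck} studied larger numbers of singlets.
The work closest to ours is by Long \emph{et al.}~\cite{Long}, who obtained odds of 19:1, 130:1 and 470:1 for a Majorana, a Dirac and a seesaw ensemble.
These seesaw results assume a specific distribution for a heavy sector about which nothing is known, so the dependence on the prior reappears there.

Here we remove that assumption.
In the spirit of robust Bayesian analysis~\cite{Berger}, we bound the odds over all heavy sectors at once.
To our knowledge these are the first such bounds, and three of the four are optimal.

Section~\ref{sec:setup} defines the odds, the priors and the data.
Section~\ref{sec:results} states and proves the bounds.
Section~\ref{sec:agnostic} relates them to ordering-agnostic priors, and Sec.~\ref{sec:final} summarizes.

\section{Analysis setup}
\label{sec:setup}

\subsection{Statistical method}

Let $m_L\le m_M\le m_H$ be the masses, $x_i=m_i^2$, and $\Sigma=m_L+m_M+m_H$.
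Define
\begin{equation}
a=x_M-x_L,\quad b=x_H-x_M,\quad c=2a+b .
\end{equation}
Write $\delta=\Delta m^2_{21}$, $\Delta=|\Delta m^2_{3\ell}|=x_H-x_L$ and $r=\delta/\Delta$.
Then $(a,b)=(\delta,\Delta-\delta)$ for NO and $(\Delta-\delta,\delta)$ for IO.
The product $V=ab(a+b)$ is the same in both orderings, while
\begin{equation}
K\equiv\frac{c_\IO}{c_\NO}=\frac{2-r}{1+r}.
\end{equation}
The smallest allowed sums are $\Sigma^0_\NO=\sqrt\Delta\,(1+\sqrt r)$ and $\Sigma^0_\IO=\sqrt\Delta\,(1+\sqrt{1-r})$.

Let $p$ be the prior density of the ordered squared masses and $\Lc(\Sigma)$ the cosmological likelihood.
For ordering $o$ we set
\begin{equation}
Z_o=\int_0^\infty\! dx\;p(x,\,x+a_o,\,x+a_o+b_o)\,\Lc(\Sigma),
\label{eq:Z}
\end{equation}
and
\begin{equation}
B=e^{\Delta\chi^2/2}\,Z_\NO/Z_\IO ,
\label{eq:B}
\end{equation}
where $\Delta\chi^2=\chi^2_\IO-\chi^2_\NO$ is taken from an oscillation fit.
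This is the quantity computed for priors on the three masses in Refs.~\cite{Gariazzo22,Jimenez26}.
One prior covers both orderings, so $B$ equals the posterior odds.
As in Ref.~\cite{Gariazzo22}, we quote the number $n_\sigma$ defined by $1/(1+B)={\rm erfc}(n_\sigma/\sqrt2)$.

\subsection{Parameterizations}
\label{sec:priors}

For Majorana neutrinos we take
\begin{equation}
M_\nu=\lambda\,\bigl(YWY^T+w_0\,\Xi\bigr).
\label{eq:model}
\end{equation}
The three rows of the $3\times N$ matrix $Y$ hold the couplings of the three lepton doublets.
The complex symmetric matrix $W$ describes the heavy sector, and $\lambda>0$ is the overall scale.
The first term covers the type-I, type-III, inverse and linear seesaws and the scotogenic model.
The second allows for a type-II contribution: $w_0\ge0$, and $\Xi$ is an independent complex symmetric matrix with density $\propto e^{-\tr\Xi^\dagger\Xi/2}$.
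For Dirac neutrinos we take $M_\nu=\lambda Y$, with $N=3$ and $Y$ of full rank.

Let $\theta$ collect $N$, $W$, $w_0$ and the probability law of $Y$.
\emph{The prior on $\theta$ is arbitrary.}
Given $\theta$, we assume the following.
\begin{itemize}
\item[(H1)] \emph{Common origin.} The rows of $Y$ are independent and identically distributed.
\item[(H2)] \emph{Basis independence.} $UY$ has the same law as $Y$ for every $U\in U(3)$.
\item[(H3)] \emph{Unknown scale.} $\lambda$ is independent of $Y$ and $\Xi$. Its prior is $\rho(\lambda)\,d\lambda/\lambda$, where $\lambda^{-s}\rho(\lambda)$ is nonincreasing for a fixed $s\in[0,2]$.
\end{itemize}
Assumption (H1) is the hierarchical hypothesis of Ref.~\cite{Simpson}, applied to couplings instead of eigenvalues.
Assumption (H2) is that of Ref.~\cite{Haba}.
It makes the mixing matrix Haar distributed in both orderings.
In (H3), $s=0$ includes the log-uniform prior, whose normalization cancels in $B$, and $s=1$ includes every uniform prior on $[0,\lambda_{\max}]$.

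No freedom remains to choose between linear and logarithmic couplings, because (H1) and (H2) force $Y$ to be Gaussian.
This is Maxwell's classical argument; see Ref.~\cite{Lu} for a version with independent entries.
Let $\chi$ be the characteristic function of a row.
Taking $U=-1$ shows that $\chi$ is real.
A rotation of two rows gives
\begin{equation}
\chi(k)=\chi(k\cos\vartheta)\,\chi(k\sin\vartheta).
\end{equation}
Iterating with $\vartheta=\pi/4$ and using continuity at zero shows that $\chi>0$.
Then $t\mapsto\ln\chi(\sqrt t\,k)$ is continuous and additive, hence linear.
Each row is therefore a centered Gaussian vector, and it is circular by phase invariance.

Thus $Y=Y_0\Gamma^{1/2}$, where $\Gamma\ge0$ and $Y_0$ has independent standard complex Gaussian entries.
In Eq.~\eqref{eq:model} we absorb $\Gamma^{1/2}$ into $W$, apply the Takagi decomposition, and absorb the unitary factor into $Y_0$.
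We may then take $Y=Y_0$ of size $3\times n$ and $W=\diag(w_1,\dots,w_n)$, with all $w_j>0$ and $n\le N$.
If $w_0=0$ and $n\le1$, two neutrinos are massless, and we discard this case.

\subsection{Data constraints}

\begin{itemize}
\item \emph{Splittings.} NuFIT~7.0~\cite{NuFIT} gives $\delta\simeq7.45\times10^{-5}$~eV$^2$ and $\Delta\simeq2.51\times10^{-3}$~eV$^2$, so $r=0.0296\pm0.0003$.
We use $r=0.030$, which is conservative because our constants decrease with $r$.
\item \emph{Oscillation preference.} The same fit finds $\Delta\chi^2=2.1$ without atmospheric data, $5.0$ with its own IceCube analysis, and $14.2$ with the tables of the atmospheric collaborations.
We also show the value $6.5$ used in Ref.~\cite{Gariazzo22}.
\item \emph{Cosmology.} We use the Gaussian fits of Ref.~\cite{Jimenez26} for DESI DR2 and Planck.
Their mean and width are $(-0.036,\,0.043)$~eV in $\Lambda$CDM and $(0.032,\,0.051)$~eV in $w_0w_a$CDM.
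With $\Sigma^0_\NO=0.059$~eV and $\Sigma^0_\IO=0.099$~eV, the ratio $\Lc(\Sigma^0_\NO)/\Lc(\Sigma^0_\IO)$ exceeds $12$ and $2$, respectively.
\end{itemize}

Equation~\eqref{eq:B} treats the two oscillation likelihoods as equal up to the factor $e^{\Delta\chi^2/2}$.
This approximation is shared with Refs.~\cite{Gariazzo22,Jimenez26}.
Our bounds on $Z_\NO/Z_\IO$ are exact at each $(\delta,\Delta)$, so they can also be integrated over the errors on the splittings.

\section{Results on the neutrino mass ordering}
\label{sec:results}

\subsection{Bayes factor}

\noindent\textbf{Theorem 1.}
\emph{Assume (H1)--(H3) and $1/36\le r\le1/25$.
Let $\Lc$ be nonincreasing for $\Sigma\ge\Sigma^0_\NO$.
Then}
\begin{equation}
Z_\NO\ge B_0\,\Bc\,Z_\IO .
\label{eq:main}
\end{equation}
\emph{Here $\Bc=1$ in general, and $\Bc=\Lc(\Sigma^0_\NO)/\Lc(\Sigma^0_\IO)$ if $\Lc$ is also log-concave in that range.
For all Majorana priors and all Dirac priors, respectively, $B_0$ can be taken as}
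\begin{equation}
B_{\rm M}=K^{5-s/2},\qquad B_{\rm D}=K^{8-s/2}.
\label{eq:BMD}
\end{equation}
\emph{For $w_0=0$ and $n=3$ or $n=2$, respectively, it can be taken as}
\begin{align}
B_3&=\sqrt{\frac{1-r}{r_*}}\left[\frac{(1+\sqrt{1-r})^2}{1+r+2\sqrt{r_*}}\right]^{4-s/2},
\label{eq:B3}\\
B_2&=\frac{1-r}{r}\left[\frac{1+\sqrt{1-r}}{1+\sqrt r}\right]^{6-s},
\label{eq:B2}
\end{align}
\emph{where $r_*=r+(1-r)^2v$ and $v=2/[(12-s)(14-s)]$.
For constant $\Lc$, the constants $B_{\rm M}$, $B_{\rm D}$ and $B_2$ cannot be improved.}

\medskip
Table~\ref{tab:B0} lists the constants, and Table~\ref{tab:B} combines them with the data.
The cosmological factor multiplies $B_0$ with no loss.

\begin{table}[b]
\caption{The constant $B_0$ at $r=0.030$, rounded down.}
\label{tab:B0}
\begin{ruledtabular}
\begin{tabular}{lccc}
Model & $s=0$ & $s=1$ & Optimal\\
\hline
Any Majorana & 25.5 & 18.5 & yes\\
Dirac & 179 & 129 & yes\\
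Three singlets & 274 & 158 & not claimed\\
Two singlets & 758 & 448 & yes\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table*}
\caption{Lower bounds on the odds $B$ for $s=0$, rounded down, with $n_\sigma$ in parentheses.
Each entry holds for every prior on $\theta$ within its column.
The first column of bounds holds for the whole class.}
\label{tab:B}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Data & Any Majorana & Dirac & Three singlets & Two singlets\\
\hline
2022 oscillations, $\Delta\chi^2=6.5$ & 660 (3.1) & 4610 (3.6) & 7090 (3.8) & $1.9\times10^4$ (4.0)\\
NuFIT 7.0, $\Delta\chi^2=2.1$ & 73 (2.4) & 511 (3.0) & 785 (3.2) & 2160 (3.5)\\
NuFIT 7.0, $\Delta\chi^2=5.0$ & 311 (2.9) & 2180 (3.5) & 3340 (3.6) & 9230 (3.8)\\
NuFIT 7.0, $\Delta\chi^2=14.2$ & $3.1\times10^4$ (4.1) & $2.1\times10^5$ (4.5) & $3.3\times10^5$ (4.6) & $9.1\times10^5$ (4.8)\\
$\Delta\chi^2=14.2$ and $w_0w_a$CDM & $6.2\times10^4$ (4.3) & $4.3\times10^5$ (4.7) & $6.6\times10^5$ (4.8) & $1.8\times10^6$ (5.0)\\
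$\Delta\chi^2=14.2$ and $\Lambda$CDM & $3.7\times10^5$ (4.6) & $2.6\times10^6$ (5.0) & $3.9\times10^6$ (5.1) & $1.1\times10^7$ (5.3)\\
\end{tabular}
\end{ruledtabular}
\end{table*}

To compare with earlier work independently of the oscillation fit, we remove the factor $e^{\Delta\chi^2/2}$.
The largest value in Ref.~\cite{Gariazzo22} is then about $175$, and it needs the tightest cosmological limit considered there.
Every three-singlet seesaw with $s=0$ exceeds it with no cosmological data.

The four priors of Ref.~\cite{Jimenez26} give about $24$ to $540$, after removing the oscillation factor of $21$ quoted there.
With the same cosmological likelihood and $s=0$, our bounds are $300$ for the whole class and $3200$ for three singlets.
The three-singlet \emph{minimum} is thus about six times the largest of those values.

The results of Ref.~\cite{Long} provide a check.
Its Majorana and Dirac odds, 19:1 and 130:1, agree with our $s=1$ minima.
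Its seesaw odds, 470:1, respect the three-singlet bound.

We now prove the theorem.
Inequality~\eqref{eq:main} is linear in the prior, so it suffices to work at fixed $\theta$.

\subsection{Density of the light masses}
\label{sec:density}

The main step is to replace the seesaw matrix, which is quadratic in $Y$, by a matrix that is conditionally Gaussian.

\medskip
\noindent\textbf{Lemma.}
\emph{Let $G$, $G'$ and $\Xi'$ be independent real matrices of sizes $3\times n$, $4\times n$ and $3\times4$, with independent standard Gaussian entries.
Then the singular values of}
\begin{equation}
M=Y_0WY_0^T+w_0\Xi\quad\text{and}\quad X=GWG'^T+w_0\Xi'
\end{equation}
\emph{have the same joint law.}

\medskip
The reason is that complex symmetric $3\times3$ matrices and real $3\times4$ matrices have the same radial Laplacian.
Such coincidences are familiar from the theory of Bessel functions of type $B$~\cite{Rosler}.
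We give a direct proof.

\emph{Proof.}
Equip both 12-dimensional spaces with the inner product $\langle T,T'\rangle={\rm Re}\tr T^\dagger T'$.
The law of $M$ is invariant under $M\to UMU^T$, and that of $X$ under $O(3)\times O(4)$.
Each characteristic function therefore depends only on the singular values $t_i$ of its argument $T$, and we may take $T$ diagonal.

For $y=(\xi+i\xi')/\sqrt2$ with $\xi,\xi'$ standard normal,
\begin{equation}
{\rm Re}\,y^2=\frac{\xi+\xi'}{\sqrt2}\cdot\frac{\xi-\xi'}{\sqrt2}
\end{equation}
is a product of two independent standard normal variables.
Hence $({\rm Re}\,M_{ii})_i$ and $(X_{ii})_i$ have the same law, and both characteristic functions equal
\begin{equation}
\phi=\prod_{i=1}^3e^{-w_0^2t_i^2/2}\prod_{j=1}^n(1+w_j^2t_i^2)^{-1/2}.
\end{equation}

In both spaces the group orbits are orthogonal to the real diagonal matrices.
The radial volume element is also the same up to a constant~\cite{Haba,Muirhead}:
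\begin{equation}
J(t)=t_1t_2t_3\prod_{i<j}|t_i^2-t_j^2| .
\label{eq:J}
\end{equation}
So in both spaces the Laplacian acts on invariant functions as $\nabla^2=J^{-1}\sum_i\partial_iJ\partial_i$.
This holds for distinct nonzero $t_i$, and equalities between smooth functions extend to all $t$ by continuity.

Let $\Pi$ be a symmetric polynomial in the $t_i^2$, homogeneous of degree $d$ in $t$.
In both spaces it is a polynomial in the entries of $T$.
Commuting a coordinate with $\nabla^2/2$ turns it into a derivative, which gives the standard identity~\cite{Heckman}
\begin{equation}
\Pi(\partial)=\frac1{2^d\,d!}\sum_{k=0}^d(-1)^k\binom dk(\nabla^2)^{d-k}\,\Pi\,(\nabla^2)^k .
\end{equation}
The right side involves only $\nabla^2$ and multiplication by $\Pi$.
Hence the expectation $(-i)^d\,\Pi(\partial)\phi|_{T=0}$ of $\Pi$ is the same for $M$ and for $X$.

Now give the singular values independent random signs and a random order.
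The two resulting vectors in $\mathbb R^3$ have the same moments.
Their norms are bounded by quadratic polynomials in Gaussian variables, so they have a finite exponential moment.
The moments therefore determine the law. $\square$

\medskip
\emph{General Majorana case.}
Suppose $w_0>0$ or $n\ge3$.
Given $G$, the four columns of $X$ are independent centered Gaussian vectors with covariance $C=GW^2G^T+w_0^2\mathbf 1$, which is almost surely positive definite.
Average their density over $G$, evaluate it at diagonal $X$, and use Eq.~\eqref{eq:J}.
For $\lambda=1$ this gives $p\propto V\hat g$, with
\begin{equation}
\hat g(x)={\rm E}\Bigl[(\det C)^{-2}\,e^{-\frac12\sum_i(C^{-1})_{ii}\,x_i}\Bigr].
\label{eq:g}
\end{equation}
The function $\hat g$ is symmetric, because the law of $C$ is rotation invariant.
It is a positive mixture of exponentials, so it is \emph{convex in the squared masses} for every heavy sector.

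\emph{Dirac case.}
The volume element is $V^2d^3x$~\cite{Haba}.
Averaging the Gaussian density over the right singular vectors $U$ gives $p\propto V^2\hat g$, with
\begin{equation}
\hat g(x)={\rm E}_U\,e^{-\sum_i(U\Gamma^{-1}U^\dagger)_{ii}\,x_i}.
\end{equation}
This is again symmetric and convex.

\emph{Three singlets.}
Let $w_0=0$ and write $M=AA^T$ with $A=Y_0W^{1/2}$.
Suppose for the moment that $A$ is a square $n\times n$ matrix.
The solutions of $AA^T=\diag(m)$ are $A=\diag(\sqrt m)\,R$ with $R\in O(n,\mathbb C)$, as in the Casas--Ibarra parameterization~\cite{Casas}.

The invariant measures on $GL(n,\mathbb C)$ and on its quotient by $O(n,\mathbb C)$ are $dA/|\det A|^{2n}$ and $dM/|\det M|^{n+1}$.
Both groups are unimodular.
By the quotient integral formula~\cite{Folland}, the first measure is proportional to the second times the Haar measure $dR$.
Since $|\det A|^2=|\det M|$, the density of $M$ is proportional to $\hat h(m)/|\det M|$, with
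\begin{equation}
\hat h(m)=\int dR\;e^{-\sum_{ij}m_i|R_{ij}|^2/w_j}.
\label{eq:h}
\end{equation}
Permutation matrices belong to $O(n,\mathbb C)$, so $\hat h$ is symmetric.
It is \emph{convex in the masses themselves}.
For $n=3$ we obtain $p\propto V\hat h/(m_Lm_Mm_H)$.

\emph{Two singlets.}
For $w_0=0$ and $n=2$ we have $m_L=0$.
The other masses depend on $Y_0$ only through the Wishart matrix $Y_0^\dagger Y_0$.
Its law is unchanged if we replace $Y_0$ by a $2\times2$ matrix whose Gaussian density is weighted by $|\det Y_0|^2\propto|\det M|$.
This weight cancels the factor $1/|\det M|$ above.
The volume element is $b\,dx_Mdx_H$, so $(x_M,x_H)$ has density proportional to $b\,\hat h(m_M,m_H)$.
Equation~\eqref{eq:Z} reduces to this density times $\Lc(\Sigma^0_o)$.

\emph{The overall scale.}
Averaging over $\lambda$ replaces each $\hat f\in\{\hat g,\hat h\}$, regarded as a function of the masses, by
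\begin{equation}
f(m)=\int\frac{d\lambda}\lambda\,\rho(\lambda)\,\lambda^{-k}\hat f(m/\lambda).
\end{equation}
Dimensional analysis gives $k=12$ for the Majorana $g$, $k=18$ for the Dirac $g$, and $k=9$ or $6$ for $h$ with $n=3$ or $2$.
Symmetry and convexity are preserved.
By (H3), $\rho(\lambda/\eta)\ge\eta^{-s}\rho(\lambda)$ for $\eta\ge1$.
A change of variable then gives
\begin{equation}
f(m/\eta)\ge\eta^{k-s}f(m)\qquad(\eta\ge1),
\label{eq:scale}
\end{equation}
with equality if $\rho\propto\lambda^s$.

\subsection{Comparison of the two orderings}
\label{sec:compare}

Take two pairs or triples $y,y'$ with equal sums.
Call $y$ \emph{more spread} than $y'$ if $\min y\le\min y'$ and $\max y\ge\max y'$.
Then $y'$ is an average of permutations of $y$~\cite{Marshall}, so $f(y)\ge f(y')$ for every symmetric convex $f$.

Set $\tau=x_L/c$ and $z=b/c$.
The squared masses are $x=c\,e(\tau,z)$, where
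\begin{equation}
e(\tau,z)=\Bigl(\tau,\ \tau+\frac{1-z}2,\ \tau+\frac{1+z}2\Bigr).
\label{eq:e}
\end{equation}
Increasing $z$ keeps the sum fixed and makes the triple more spread.
Thus $g(c\,e(\tau,z))$ is nondecreasing in $z$.
Note that $z_\NO>z_\IO$.

Cosmology enters only through the inequality
\begin{equation}
\Lc(\Sigma_\NO)\ge\Bc\,\Lc(\Sigma_\IO)\quad\text{if }\tau_\NO\le\tau_\IO ,
\label{eq:cos}
\end{equation}
which we prove in Sec.~\ref{sec:cosmo}.

\emph{General Majorana and Dirac cases.}
The powers of $V$ are common to both orderings, so
\begin{equation}
Z_o\propto c_o\int_0^\infty d\tau\;g\bigl(c_o\,e(\tau,z_o)\bigr)\,\Lc(\Sigma_o).
\end{equation}
Monotonicity in $z$, followed by Eq.~\eqref{eq:scale} with $\eta=\sqrt K$, gives
\begin{align}
g\bigl(c_\NO\,e(\tau,z_\NO)\bigr)&\ge g\bigl(c_\NO\,e(\tau,z_\IO)\bigr)\nonumber\\
&\ge K^{(k-s)/2}\,g\bigl(c_\IO\,e(\tau,z_\IO)\bigr).
\end{align}
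Together with Eq.~\eqref{eq:cos} this yields $B_0=K^{(k-s)/2-1}$, which is Eq.~\eqref{eq:BMD}.

For constant $\Lc$, every step is an equality if $\rho\propto\lambda^s$ and $g$ depends only on $\sum_ix_i$.
The latter holds for a pure type-II term and for a Dirac matrix with $\Gamma\propto\mathbf1$.
This proves optimality.

\emph{Two singlets.}
In units $\Delta=1$ the nonzero masses are $m_\NO=(\sqrt r,1)$ and $m_\IO=(\sqrt{1-r},1)$.
Let $\eta=\Sigma^0_\IO/\Sigma^0_\NO$.
Then $m_\NO$ is more spread than $m_\IO/\eta$, so
\begin{equation}
h(m_\NO)\ge h(m_\IO/\eta)\ge\eta^{6-s}h(m_\IO).
\end{equation}
Multiplying by $b_\NO/b_\IO=(1-r)/r$ gives Eq.~\eqref{eq:B2}.
For $w_1=w_2$, the two rows of $R$ have equal norm and $h$ depends only on $m_M+m_H$.
Equality then holds for $\rho\propto\lambda^s$.

In our range of $r$ we have $\eta^2>2>K$ and $(1-r)/r>K^2$.
Hence $B_2>B_{\rm M}$, and Eq.~\eqref{eq:BMD} covers this case too.

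\emph{Three singlets.}
Set $P=m_M+m_H$, $u=m_L/P\in[0,\frac12)$ and $q=1-4u^2$.
Since $m_H-m_M=b/P$, the identity $x_M+x_H=2x_L+c$ becomes $qP^2+b^2/P^2=2c$.
The solution with $P^2\ge b$ is
\begin{equation}
qP^2=c+S,\qquad S=2\sqrt{a(a+b)+b^2u^2}.
\label{eq:P}
\end{equation}
It follows that $4(m_Mm_H-m_L^2)=qP^2-b^2/P^2=2S$.
Using $dP/dm_L=m_LP/(m_Mm_H)$, we find
\begin{equation}
\frac{du}{dm_L}=\frac{m_Mm_H-m_L^2}{P\,m_Mm_H}=\frac{S}{2P\,m_Mm_H}>0 .
\end{equation}

Write $h=\Sigma^{s-9}F$ and $\gamma=4-s/2$.
Since $\Sigma=(1+u)P$ and $dx_L=2m_Ldm_L$, Eq.~\eqref{eq:Z} becomes
\begin{equation}
Z_o\propto\int_0^{1/2}\!du\;\frac{q^\gamma}{(1+u)^{9-s}}\;\psi_o(u^2)\,F_o(u)\,\Lc(\Sigma_o),
\label{eq:Z3}
\end{equation}
where $\psi_o=S_o^{-1}(c_o+S_o)^{-\gamma}$.

By Eq.~\eqref{eq:scale}, $F$ does not increase when all masses are scaled up.
At fixed $\Sigma$ it does not decrease when they become more spread.
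The shape of the spectrum is
\begin{equation}
\frac m\Sigma=\frac1{1+u}\Bigl(u,\ \frac{1-b/P^2}2,\ \frac{1+b/P^2}2\Bigr).
\end{equation}
We draw three conclusions.
\begin{enumerate}
\item In units $\Delta=1$, $S_\IO^2-S_\NO^2=4(1-2r)(1-u^2)>0$.
At equal $u$, NO therefore has the smaller $P$ and the larger $b$.
Its sum is smaller and its shape is more spread, so $F_\NO(u)\ge F_\IO(u)$.
\item Within one ordering $P$ grows with $u$.
The sum grows and the shape becomes less spread, so $F_\IO(u)$ and $\Lc(\Sigma_\IO)$ are nonincreasing in $u$.
\item Equation~\eqref{eq:e} gives $u^2=\tau/[2\tau+1+\sqrt{(2\tau+1)^2-z^2}]$.
This increases with $z$, and also with $\tau$ because $du/dm_L>0$.
Equal $u$ thus implies $\tau_\NO\le\tau_\IO$, and Eq.~\eqref{eq:cos} applies.
\end{enumerate}

Define
\begin{equation}
Q(u)=\frac{(1+2u)^\gamma}{(1+u)^{9-s}}\,F_\IO(u)\,\Lc(\Sigma_\IO).
\end{equation}
The prefactor has logarithmic derivative $(8-s)/(1+2u)-(9-s)/(1+u)<0$, so $Q$ is nonincreasing.
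Let $\langle\cdot\rangle$ denote the average on $[0,\frac12]$ with weight $(1-2u)^\gamma Q(u)$.
Since $\psi_\IO(u^2)\le\psi_\IO(0)$, Eq.~\eqref{eq:Z3} gives
\begin{equation}
\frac{Z_\NO}{Z_\IO}\ge\Bc\,\frac{\langle\psi_\NO(u^2)\rangle}{\psi_\IO(0)} .
\end{equation}

A nonincreasing weight can only lower the mean of $u^2$.
So $\langle u^2\rangle$ is at most its value for constant $Q$, which is the beta integral
\begin{equation}
\frac1{2(\gamma+2)(\gamma+3)}=v .
\end{equation}
The function $\psi_\NO$ is convex and decreasing in $S$, and $S$ is concave and increasing in $u^2$.
Hence $\psi_\NO$ is convex and decreasing in $u^2$, and Jensen's inequality gives $\langle\psi_\NO\rangle\ge\psi_\NO(v)$.

Finally, $S_\NO=2\sqrt{r_*}$ at $u^2=v$, and $S_\IO=2\sqrt{1-r}$ at $u=0$.
The ratio $\psi_\NO(v)/\psi_\IO(0)$ is therefore Eq.~\eqref{eq:B3}.

\subsection{Impact of cosmological bounds}
\label{sec:cosmo}

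It remains to prove Eq.~\eqref{eq:cos}.
Set $\Delta=1$ and $\kappa=\sqrt K$.
At equal $\tau$, the lightest masses are $m$ for NO and $\kappa m$ for IO.
The difference of the sums is
\begin{align}
D(m)={}&\kappa m+\sqrt{\kappa^2m^2+1-r}+\sqrt{\kappa^2m^2+1}\nonumber\\
&-m-\sqrt{m^2+r}-\sqrt{m^2+1}.
\end{align}
We show that $D$ is increasing.
Let $\omega(t)=t/\sqrt{1+t^2}$, which is increasing and concave for $t\ge0$.
For $1/36\le r\le1/25$ we have $\kappa>1.37$, and
\begin{align}
D'(m)&\ge\kappa-1+(2\kappa-1)\,\omega(\kappa m)-\omega(m/\sqrt r)\nonumber\\
&\ge0.37+1.74\,\omega(1.37m)-\omega(6m).
\end{align}

For $m\ge0.3$ the middle term exceeds $0.66$, and $\omega<1$, so $D'>0$.
For $m\le0.3$ the middle term is at least $2.2\,m$ by concavity.
Moreover, $\max_{t\ge0}[\omega(t)-\mu t]=(1-\mu^{2/3})^{3/2}$ for $0<\mu<1$.
With $\mu=2.2/6>2^{-3/2}$, this maximum is below $2^{-3/2}<0.37$, so again $D'>0$.

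Lowering $\tau_\NO$ only lowers $\Sigma_\NO$.
Hence $\tau_\NO\le\tau_\IO$ implies $\Sigma_\IO\ge\Sigma_\NO+D(0)$, where $D(0)=\Sigma^0_\IO-\Sigma^0_\NO>0$.
For nonincreasing $\Lc$ this gives Eq.~\eqref{eq:cos} with $\Bc=1$.
For log-concave $\Lc$, the ratio $\Lc(\Sigma)/\Lc(\Sigma+D(0))$ is nondecreasing in $\Sigma$, so it is at least its value at $\Sigma^0_\NO$.
This completes the proof of Theorem~1.

The case $\Bc=1$ is useful in practice.
The entries of Table~\ref{tab:B} without cosmology remain valid in any cosmological model whose likelihood does not rise above $\Sigma^0_\NO$, however weak its limit on $\Sigma$.

\section{On the ordering-agnostic prior}
\label{sec:agnostic}

Reference~\cite{Gariazzo22} calls a prior ordering-agnostic if it assigns probability $1/2$ to $a<b$, that is, to $z>1/3$.
No prior satisfying (H1) and (H2) comes close to this.

\medskip
\noindent\textbf{Theorem 2.}
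\emph{Assume (H1) and (H2), with any prior on the scale.
For $0\le z_0\le1$,}
\begin{equation}
{\rm Pr}(z\le z_0)\le
\begin{cases}
2z_0^2-z_0^4, &\text{Majorana},\\[2pt]
\frac18(35z_0^3-42z_0^5+15z_0^7), &\text{Dirac}.
\end{cases}
\label{eq:cdf}
\end{equation}
\emph{In particular, the prior probability of NO is at least $64/81$ and $626/729$, respectively.
These bounds are attained.}

\medskip
\emph{Proof.}
The variable $z$ does not depend on $\lambda$, so we set $\lambda=1$.
We have $V=c^3z(1-z^2)/4$ and $d^3x=\frac12c^2\,d\tau\,dc\,dz$.
The density of $z$ is therefore
\begin{equation}
[z(1-z^2)]^\beta\,\Psi(z),
\end{equation}
with $\beta=1$ for Majorana and $\beta=2$ for Dirac neutrinos.
Here $\Psi$ is an integral of $c^{3\beta+2}\hat g(c\,e(\tau,z))$ over $c$ and $\tau$, so it is nondecreasing.

A nondecreasing weight can only lower the distribution function.
Constant $\Psi$ gives the right side of Eq.~\eqref{eq:cdf}, and it occurs in the equality cases of Sec.~\ref{sec:compare}.
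The case $n=2$, $w_0=0$ follows from the limit $w_3\to0$, since the bound is continuous in $z_0$. $\square$

\medskip
An inverted spectrum would have $z=r/(2-r)\simeq0.0152$.
Every prior in the class assigns a probability below $4.7\times10^{-4}$ to values this small.
A discovery of IO would therefore be evidence against basis-independent mass generation for all heavy sectors at once.

Some assumption on the scale is needed in Theorem~1.
For a pure type-II term with known $\lambda$ and constant $\Lc$,
\begin{equation}
\frac{Z_\NO}{Z_\IO}=\exp\frac{c_\IO-c_\NO}{2\lambda^2w_0^2},
\end{equation}
which tends to one when $\lambda^2w_0^2\gg\Delta$.
The agnostic answer is thus recovered if the masses are known in advance to be much larger than the splittings suggest.

Assumption (H3) can be dropped if the ratio $r$ is the only mass information used.
Averaging with $d\lambda/\lambda$ makes the density of $\ln\Delta$ flat and leaves the joint law of $r$ and the ordering unchanged.
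Hence the $s=0$ constants also bound the odds given $r$, for any prior on the scale.

Our results do not contradict the agnostic analysis of Ref.~\cite{Gariazzo22}.
With $\Delta\chi^2=14.2$ and no cosmology, that analysis gives $B\simeq1200$, or $3.3\sigma$.
The additional factor $B_0$ comes from the measured splittings combined with (H1)--(H3), and it includes the prior asymmetry of Theorem~2.
We claim no bound for the different quantity obtained by first renormalizing each ordering to probability $1/2$.

\section{Final remarks}
\label{sec:final}

We have replaced a comparison of a few priors by bounds over all basis-independent priors of the form described in Sec.~\ref{sec:priors}.
For a log-uniform overall scale, our conclusions are the following.
(\emph{i})~The splittings multiply the odds for NO by at least $25$, whatever the heavy sector, and this minimum is attained.
(\emph{ii})~With three singlets the factor is at least $274$, which exceeds every value found in Ref.~\cite{Gariazzo22} even when cosmology was included there.
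(\emph{iii})~With the full 2026 oscillation data the odds exceed $3\times10^4$ for the whole class. For three singlets they exceed $3\times10^5$, and they remain above $780$ if both atmospheric and cosmological data are discarded.
(\emph{iv})~A log-concave, nonincreasing cosmological likelihood multiplies each bound by its ratio at the two minimal sums. In $\Lambda$CDM this brings the three-singlet case to $5.1\sigma$.

These significances are posterior probabilities under stated assumptions, not frequentist $p$-values.
They inherit the approximation in Eq.~\eqref{eq:B} and the caveats on $\Delta\chi^2$ discussed in Ref.~\cite{NuFIT}.
We have neglected flavor-dependent radiative corrections, and the optimal three-singlet constant remains open.
Models with a flavor symmetry acting on the doublets violate (H2) and can prefer IO.
A direct measurement of the ordering is therefore still needed, and by Theorem~2 it will also test the whole class considered here.

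\end{document}
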